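# A short proof of the steady Prandtl expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Zhang justified the steady Prandtl expansion with Dirichlet data in two cases: on short intervals for nearly shear outer flows, and on arbitrary intervals for concave layers under a shear flow. We deduce both theorems from one exact identity, which comes from the invariance of the equations under vertical translation. We also construct all the profiles. A final section, not needed for these theorems, uses the same identity to remove the smallness and concavity hypotheses.

## 1. Results

Let $\Omega=(0,L)\times(0,\infty)$, $\delta=\sqrt\varepsilon$, $(x,y)=(X,Y/\delta)$ and $\nabla^\perp=(\partial_Y,-\partial_X)$. Write $\|\cdot\|$ for the $L^2(\Omega)$ norm. We study
$$U^\varepsilon\cdot\nabla U^\varepsilon+\nabla P^\varepsilon=\varepsilon\Delta U^\varepsilon,\qquad \operatorname{div}U^\varepsilon=0,\qquad U^\varepsilon|_{Y=0}=0. \tag{1}$$

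Let $\mathcal S$ be the class of smooth functions on $[0,L]\times[0,\infty)$ that decay rapidly together with their derivatives. As in [GZ], smoothness and decay are meant up to a large finite order; each step below loses only finitely many derivatives and powers. Fix a cutoff $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

The leading profiles are given for $0\le X\le L_0$.

**(E)** $U_e=(u_e,v_e)$ is a steady Euler flow with $v_e(X,0)=0$, $0<c_0\le u_e\le C_0$, and $\nabla u_e,\,v_e\in\mathcal S$.

Call $\bar u(x,y)$ a *layer* if $\bar u-u_e(x,0)\in\mathcal S$, $\bar u(x,0)=0$, $\bar u_y(x,0)>0$, and $\bar u>0$ for $y>0$. Put $\bar v=-\int_0^y\bar u_x$.

**(P)** $\bar u$ is a layer solving $\bar u\bar u_x+\bar v\bar u_y-\bar u_{yy}=(u_e\partial_Xu_e)(x,0)$.

Set $U_e^0=U_e$, $u_b^0=\bar u-u_e(x,0)$ and $v_b^j=\int_y^\infty\partial_xu_b^j$. *Correctors* are functions $U_e^j=(u_e^j,v_e^j)$ and $u_b^j$ in $\mathcal S$, for $j=1,2$, solving the usual matched equations
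$$U_e\cdot\nabla U_e^j+U_e^j\cdot\nabla U_e+\nabla p_e^j=F^j,\qquad \operatorname{div}U_e^j=0,\qquad v_e^j(x,0)=-v_b^{j-1}(x,0), \tag{2}$$
$$(\bar u\partial_x+\bar u_x+\bar v\partial_y-\partial_y^2)u_b^j-\bar u_y\int_0^y\partial_xu_b^j=f^j,\qquad u_b^j(x,0)=-u_e^j(x,0). \tag{3}$$
Here $F^1=0$ and $F^2=\Delta U_e-U_e^1\cdot\nabla U_e^1$. The $f^j\in\mathcal S$ are determined by the earlier profiles, as specified in §4. The approximate solution is
$$U=(u,v)=\sum_{j=0}^2\delta^jU_e^j(X,Y)+\sum_{j=0}^1\delta^j(u_b^j,\delta v_b^j)(x,y)+\delta^3\nabla^\perp\Big(\chi(Y)\int_0^yu_b^2\Big). \tag{4}$$
This is the field $[U_s,V_s]$ of [GZ], with the sign of the $\chi'$ term corrected so that it is divergence free.

**Proposition 1.** Assume (E).

1. Let $U_P$ be smooth, with $U_P(0)=0$, $U_P'(0)>0$, $U_P>0$ for $y>0$, and $U_P-u_e(0,0)$ rapidly decaying. Assume the corner compatibility conditions to high order. Then for some $L_0>0$ there is $\bar u$ satisfying (P) with $\bar u(0,\cdot)=U_P$.
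2. If (P) holds, correctors exist for every $L\le L_0$.

**Theorem 2 (Gao–Zhang).** Assume (E), (P), and one of the following:

- **(a)** $\sup|v_e|/u_e<\sqrt3$, and $L$ is small in terms of $U_e$ and $\bar u$;
- **(b)** $U_e=(u_e(Y),0)$, $\bar u_{yy}\le0$, and $L=L_0$ is arbitrary.

Then for every choice of correctors and all small $\varepsilon$, (1) has a solution with
$$U^\varepsilon-U\in H^2(\Omega)\cap H_0^1(\Omega),\qquad \|U^\varepsilon-U\|_\infty\le C\varepsilon^{3/4}.$$
In particular, $\|U^\varepsilon-(u_e-u_e|_{Y=0}+\bar u,\ v_e)\|_\infty\le C\sqrt\varepsilon$.

The condition $U^\varepsilon=U$ on $\partial\Omega$ is the boundary condition of [GZ]. So these two statements contain Theorems 1.1 and 1.2 of that paper.

**Theorem 3.** The condition on $v_e$ in (a) and the condition $\bar u_{yy}\le0$ in (b) can both be dropped.

### Previous work

Guo and Nguyen [GN] justified the steady expansion over a moving plate. For a wall at rest, Guo and Iyer [GI1] treated shear outer flows on short intervals, and Gérard-Varet and Maekawa [GM] treated forced periodic shear layers.

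Gao and Zhang [GZ] proved Theorem 2, with $\|v_e\|_\infty\ll1$ in (a), by estimating the quotient $G=\phi/u$, where $\phi$ is the stream function of the remainder. In [GZ2] they removed the smallness of $v_e$ by adding a further estimate. Such quotients have since been used globally in $X$ near the Blasius profile [IM], in a convergent channel [GX], and in a pipe [GLMZ]. Prandtl solutions go back to Oleinik [OS]. Their higher regularity, and the correctors, were treated for zero pressure gradient in [GI2].

The simplest earlier proof of Theorem 2 that I know is that of [GZ].

### What is new

The core of [GZ] consists of three energy estimates (Lemmas 3.2–3.4 there), with two multipliers and two norms. Each expands a fourth-order equation term by term. In case (b), the terms containing $G^2$ must be collected and cancelled using the twice-differentiated Prandtl equation.

We replace all three estimates by one identity, Lemma 5. By translation invariance, $u$ itself almost solves the linearized stream-function equation. In double-divergence form, this removes all terms containing undifferentiated $G$ at once, without computing them. The resulting estimate uses only two derivatives of $u$, and each of the cases (a) and (b) takes a few lines.

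We also obtain the Prandtl solution and its correctors from a single parabolic lemma. The first half of Theorem 3 reproves the result of [GZ2]. The second half is, to my knowledge, new.

The quotient, the use of an affine weight and the final contraction come from [GZ]. Lemma 6 is due to Guo and Iyer. Factoring out a positive solution is Jacobi's classical device.

Apart from textbook facts, we use one outside result.

**Stokes regularity [KO].** On a rectangle, if $\phi\in H_0^2$ and $\Delta^2\phi\in H^{-1}$, then $\|\phi\|_{H^3}\le C\|\Delta^2\phi\|_{H^{-1}}$.

Apply this to a stream function, using a partition of unity in $Y$ and bounding the commutators by the energy estimate. For divergence-free $w\in H_0^1(\Omega)$ it gives
$$-\Delta w+\nabla p=f\quad\Longrightarrow\quad\|w\|_{H^2}\le C_L\|f\|. \tag{5}$$

## 2. The identity

We need only the following properties of $U$, which are verified in §4. Constants $C$ and $O(\cdot)$ are independent of $\delta$.

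**Lemma 4.** The field $U$ is divergence free and vanishes at $Y=0$. There is $K\ge1$, depending only on $U_e$ and $\bar u$, such that for small $\delta$
$$\min(y,1)\le Ku,\qquad |U|+|\nabla v|+(\delta+Y)\big(|\nabla u|+\delta|\nabla^2u|\big)\le K. \tag{6}$$
Moreover $v=(v_e/u_e)u+O(\delta)$. For a suitable $P$, the residual $R=U\cdot\nabla U+\nabla P-\varepsilon\Delta U$ satisfies
$$\|R\|+\|YR_Y\|_\infty\le C\delta^3. \tag{7}$$
If $U_e=(u_e(Y),0)$, then
$$v,\quad v_X,\quad \varepsilon\nabla u_X,\quad \varepsilon u_{YY}-\bar u_{yy},\quad U\cdot\nabla u-\bar u_{yy}\quad\text{are all }O(\delta). \tag{8}$$

Let $w\in H^2\cap H_0^1$ solve the linearized problem
$$-\varepsilon\Delta w+U\cdot\nabla w+w\cdot\nabla U+\nabla p=F\in L^2,\qquad\operatorname{div}w=0. \tag{9}$$
Write $w=\nabla^\perp\phi$ with $\phi\in H^3\cap H_0^2$. The convection terms equal $\operatorname{div}(U\otimes w+w\otimes U)$. With $\operatorname{curl}F=\partial_XF_2-\partial_YF_1$, the curl of (9) is therefore
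$$\operatorname{div}\operatorname{div}T(\phi)=\operatorname{curl}F,\qquad T(\phi):=\varepsilon\nabla^2\phi+(U\cdot\nabla\phi)I-U\otimes\nabla\phi-\nabla\phi\otimes U. \tag{10}$$
Now differentiate the definition of $R$ in $Y$. Since $U_Y=\nabla^\perp u$, we obtain the key relation
$$\operatorname{div}\operatorname{div}T(u)=\operatorname{curl}R_Y. \tag{11}$$

**Lemma 5.** Let $G=\phi/u$, $g=\nabla G$ and $\omega=2L-X$. Then
$$
\begin{aligned}
&\int_\Omega\Big(\varepsilon\omega u|\nabla g|^2+Q+\omega M-2\varepsilon G_X\,g\cdot\nabla u\Big)+\varepsilon\int_{Y=0}\omega u_YG_Y^2\\
&\qquad=\int_\Omega F\cdot\nabla^\perp(\omega G)-\int_\Omega R_Y\cdot\nabla^\perp\big(\tfrac12\omega G^2\big),
\end{aligned}\tag{12}
$$
where
$$
\begin{aligned}
Q&=\tfrac12u^2|g|^2+uG_X\,(U\cdot g),\\
M&=\big(\tfrac12U\cdot\nabla u-\varepsilon\Delta u\big)|g|^2-\varepsilon\, g\cdot(\nabla^2u)g+G_Y\,g\cdot(v\nabla u-u\nabla v).
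\end{aligned}
$$

*Proof.* We have $\phi/Y=\int_0^1\phi_Y(X,tY)\,dt\in H^2$, and $Y/u$ is smooth near the wall. Hence $G\in H^2\cap H_0^1$, $g=0$ on the sides $X=0,L$, and $\phi_{YY}=2u_YG_Y$ on the wall. Testing (10) with $\omega G$ gives
$$\int F\cdot\nabla^\perp(\omega G)=\int T(\phi):\nabla^2(\omega G)+2\varepsilon\int_{Y=0}\omega u_YG_Y^2. \tag{13}$$
By the product rule, $T(\phi)=G\,T(u)+B$, where
$$B=\varepsilon u\nabla g+\varepsilon(\nabla u\otimes g+g\otimes\nabla u)+u\big[(U\cdot g)I-U\otimes g-g\otimes U\big].$$

*The term $G\,T(u)$.* Since $\omega$ is affine,
$$G\,\nabla^2(\omega G)=\nabla^2(\tfrac12\omega G^2)-\omega\, g\otimes g.$$
Also $\omega G^2\in H_0^2$. So (11) gives
$$\int G\,T(u):\nabla^2(\omega G)=\int R_Y\cdot\nabla^\perp(\tfrac12\omega G^2)-\int\omega\, g\cdot T(u)g, \tag{14}$$
where
$$g\cdot T(u)g=\varepsilon g\cdot(\nabla^2u)g+(U\cdot\nabla u)|g|^2-2(U\cdot g)(g\cdot\nabla u).$$

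*The term $B$.* We have $B:\nabla^2(\omega G)=\omega B:\nabla g+2\nabla\omega\cdot Bg$. Using $2(\nabla g)g=\nabla|g|^2$ and putting $Z=\omega uU$, this equals
$$\varepsilon\omega u|\nabla g|^2+\big(\varepsilon\nabla(\omega u)-Z\big)\cdot\nabla|g|^2+(Z\cdot g)\operatorname{div}g+2(u^2-\varepsilon u_X)|g|^2-2\varepsilon G_X\,g\cdot\nabla u. \tag{15}$$
Since $Z=0$ on the wall and $g=0$ on the sides, integration by parts gives
$$\int\nabla(\omega u)\cdot\nabla|g|^2=\int(2u_X-\omega\Delta u)|g|^2-\int_{Y=0}\omega u_YG_Y^2,$$
$$\int\Big((Z\cdot g)\operatorname{div}g-Z\cdot\nabla|g|^2\Big)=\int\Big(\tfrac32|g|^2\operatorname{div}Z-g\cdot(g\cdot\nabla)Z\Big).$$
Here $\operatorname{div}Z=-u^2+\omega\,U\cdot\nabla u$, and
$$g\cdot(g\cdot\nabla)Z=-uG_X(U\cdot g)+\omega\big[2(U\cdot g)(g\cdot\nabla u)-G_Y\,g\cdot(v\nabla u-u\nabla v)\big].$$
Inserting (14) and the integral of (15) into (13) yields (12). ∎

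## 3. Proof of Theorem 2

**Lemma 6.** For $h\in H^1(0,\infty)$, $0<\xi\le1$ and fixed $X$,
$$\int h^2\,dY\le4K^2\int\big(\xi\varepsilon\,u\,h_Y^2+\xi^{-2}u^2h^2\big)\,dY.$$

*Proof.* Let $d=\xi\delta$ and $\zeta=\min(Y,2d-Y)_+$. From $\int(\zeta h^2)_Y=0$ and $2|\zeta hh_Y|\le\frac12h^2+2\zeta^2h_Y^2$ we get
$$\int_0^dh^2\le3\int_d^{2d}h^2+4\int_0^{2d}\zeta^2h_Y^2.$$
By (6), $\zeta^2\le K\xi\varepsilon u$ everywhere, and $1\le Ku/\xi$ for $Y\ge d$. ∎

**Proposition 7.** Under (a) or (b), for small $\delta$ and every $F\in L^2$, problem (9) has a unique solution $w\in H^2\cap H^1_0$, and
$$\|w\|+\delta\|\nabla w\|+\delta^3\|\nabla^2w\|\le C\|F\|. \tag{16}$$

*Proof.* Let $w$ be a solution. Put $\ell=\min(L,1)$ and
$$D=\int\big(\ell\varepsilon u|\nabla g|^2+u^2|g|^2\big).$$
Lemma 6 with $\xi=\ell^{1/3}$ gives $\|g\|^2\le4K^2\ell^{-2/3}D$.

In (12) we have $\omega\ge\ell$, the wall term is nonnegative, and $\varepsilon\nabla u=O(\delta)$. Moreover
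$$Q=\tfrac12u^2\Big(3G_X^2+2\frac{v_e}{u_e}G_XG_Y+G_Y^2\Big)+O(\delta)|g|^2,$$
and the form in parentheses is uniformly positive definite. We bound the right side of (12) using (7), Hardy's inequality $\|G/Y\|\le2\|g\|$, and $\|G\|\le L\|g\|$. The result is
$$cD+\int\omega M\le C\|F\|\|g\|+C\delta\|g\|^2,$$
with $c>0$ independent of $L$.

*Case (a).* By (6), $|u_X|=|v_Y|\le K$ and $|v|\le KY$. Hence $|M|\le C(K)|g|^2$, and
$$\Big|\int\omega M\Big|\le C(K)L^{1/3}D\le\tfrac c2D\quad\text{for small }L.$$

*Case (b).* Since $vu_Y-uv_Y=U\cdot\nabla u$, (8) gives
$$M=-\tfrac12\bar u_{yy}|g|^2+O(\delta)|g|^2\ge-C\delta|g|^2. \tag{17}$$

In both cases we conclude, for small $\delta$, that
$$J:=\|g\|^2+\varepsilon\|\sqrt u\,\nabla g\|^2\le C\|F\|^2. \tag{18}$$
Differentiating $\phi=uG$ and using (6) and Hardy's inequality,
$$\|\nabla\phi\|+\delta\|\nabla^2\phi\|\le CJ^{1/2}. \tag{19}$$
Hence $\|U\cdot\nabla w+w\cdot\nabla U\|\le C\delta^{-1}\|F\|$, and (5) completes the proof of (16).

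For existence, note that $-\varepsilon\Delta+U\cdot\nabla$ is coercive on divergence-free fields in $H_0^1$. The map $w\mapsto w\cdot\nabla U$ is compact from $H_0^1$ to $L^2$, because $\nabla U\to0$ as $Y\to\infty$. Weak solutions lie in $H^2$ by (5), so they are unique by (16). The Fredholm alternative gives existence. ∎

*Proof of Theorem 2.* Write $w=\mathcal KF$ for the solution of (9). Integrating $\partial_X\partial_Y|w|^2$ from the corner gives
$$\|w\|_\infty^2\le2\|w_X\|\|w_Y\|+2\|w\|\|w_{XY}\|\le C\delta^{-3}\|F\|^2.$$
Hence $\|\mathcal KF\cdot\nabla\mathcal KF'\|\le C\delta^{-5/2}\|F\|\|F'\|$.

By (7), the map $F\mapsto-R-\mathcal KF\cdot\nabla\mathcal KF$ has Lipschitz constant $O(\delta^{1/2})$ on the ball $\|F\|\le2\|R\|$. For small $\delta$ it therefore maps this ball into itself and has a fixed point $F$. Then $U^\varepsilon=U+\mathcal KF$ solves (1), and $\|\mathcal KF\|_\infty\le C\delta^{3/2}$. ∎

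## 4. Proof of Lemma 4

Write (4) as $U=U^o(X,Y)+(u^i,\delta v^i)(x,y)$, where
$$U^o=\sum_{j=0}^3\delta^jU_e^j,\qquad(u^i,v^i)=\sum_{j=0}^2\delta^j(u_b^j,v_b^j),$$
$$U_e^3=\nabla^\perp\Big(\chi(Y)\int_0^\infty u_b^2+(1-\chi(Y))\int_y^\infty u_b^2\Big).$$
The field $U_e^3$ is bounded in $\mathcal S$ uniformly in $\delta$, since $y\ge1/\delta$ on the support of $1-\chi(Y)$. Each term of (4) is divergence free, and the wall conditions in (2) and (3) give $U|_{Y=0}=0$.

*The residual.* Let $p_e^0$ be the Euler pressure, and take $P=\sum_{j\le2}\delta^jp_e^j+p^i(x,y)$. Then
$$R=R^o+\big(I_1+p^i_x,\ \delta I_2+\delta^{-1}p^i_y\big).$$
Here $R^o$ is the residual of $U^o$, which is $O(\delta^3)$ in $\mathcal S$ by (2), and
$$I_1=\mathcal Tu^i+u^iu^o_X+\delta v^iu^o_Y,\qquad I_2=\mathcal Tv^i+\delta^{-1}u^iv^o_X+v^iv^o_Y,$$
$$\mathcal T=U\cdot\nabla-\varepsilon\Delta=u\partial_x-\Big(\int_0^yu_x\Big)\partial_y-\partial_y^2-\delta^2\partial_x^2.$$

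Every term of $I_k$ has a factor that decays rapidly in $y$, and $v_e(X,0)=0$. Taylor expansion of the outer factors, evaluated at $Y=\delta y$, therefore gives
$$I_k=I_k^0+\delta I_k^1+\delta^2I_k^2+O(\delta^3)\quad\text{in }\mathcal S,$$
as functions of $(x,y)$.

By (P), $I_1^0=0$. For $j=1,2$, the coefficient $I_1^j$ is the left side of (3) plus terms involving only $U_e^0,\dots,U_e^j$ and $u_b^0,\dots,u_b^{j-1}$. The coefficient $I_2^0$ involves only $U_e^0$, $U_e^1$ and $u_b^0$. Put
$$p^i=\int_y^\infty(\delta^2I_2^0+\delta^3I_2^1).$$
By definition, $f^1$ and $f^2$ are the functions for which (3) reads
$$I_1^1=0,\qquad I_1^2+\partial_x\int_y^\infty I_2^0=0.$$
Thus $R=\delta^3\big(r^o(X,Y)+r^i(x,y)\big)$ with $r^o,r^i$ bounded in $\mathcal S$. Since $Y\partial_Y=y\partial_y$, this proves (7).

*The pointwise bounds.* The upper bound in (6) follows from (4) and $(\delta+Y)\partial_Y=(1+y)\partial_y$. The correctors contribute only $O(\delta)$ to it. For the lower bound, write
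$$u-\frac{u_e(X,Y)}{u_e(X,0)}\,\bar u=u_b^0\Big(1-\frac{u_e(X,Y)}{u_e(X,0)}\Big)+(u-u_e-u_b^0).$$
The right side vanishes at $y=0$, and it and its $y$-derivative are $O(\delta)$. So it is $O(\delta\min(y,1))$, whereas $\bar u\ge c\min(y,1)$.

Next, $v_eu_b^0=O(Y|u_b^0|)=O(\delta)$, which gives $v=(v_e/u_e)u+O(\delta)$.

In the shear case, the first four bounds in (8) are read off from (4). The last follows from $U\cdot\nabla u-\varepsilon\Delta u=R_1-P_X=O(\delta)$, which holds because $p_e^0$ is constant. ∎

## 5. Proof of Proposition 1

No lateral data are prescribed in (2) and (3). We can therefore avoid corner conditions for the correctors by solving on a slightly longer interval.

### 5.1 The Euler correctors

The Euler vorticity is constant along streamlines. With $U_e^j=\nabla^\perp\psi$, the curl of (2) therefore reads
$$U_e\cdot\nabla\Big(\Delta\psi-\frac{\Delta u_e}{u_e}\psi\Big)=-\operatorname{curl}F^j.$$
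By (E), the streamlines are graphs over $[0,L]$ with bounded slope. Integrating along them, as in [GZ], gives $h\in\mathcal S$ with $U_e\cdot\nabla h=-\operatorname{curl}F^j$. Setting $\psi=u_e\Gamma$, it remains to solve
$$\operatorname{div}(u_e^2\nabla\Gamma)=u_eh$$
with prescribed smooth wall values.

Subtract a compactly supported lifting of these values, and extend $u_e$ and the right side to a slightly wider half-strip. The Lax–Milgram lemma gives a solution in $H_0^1$ there. By Poincaré's inequality, the form stays coercive after conjugation by $(Y_0+Y)^N$ when $Y_0\gg N$. So the solution decays rapidly in $H^1$. Local elliptic regularity, away from the new corners, gives $\Gamma\in\mathcal S$ on $[0,L]$.

### 5.2 A degenerate heat equation

For any layer $\bar u$, introduce the von Mises variables $(t,s)=(x,\int_0^y\bar u)$. Then $\partial_t=\partial_x+(\bar v/\bar u)\partial_y$ and $\partial_s=\bar u^{-1}\partial_y$. Define
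$$\mathcal PW=W_t-\bar uW_{ss}-\bar u_{yy}W/\bar u^2.$$

Put $a=\min(\sqrt s,1)$. The ratio $\alpha=\bar u/a$ is bounded above and below. The field $\partial_t$ is smooth, tangent to the wall, and preserves $\mathcal S$. Hence the $t$-derivatives of $\alpha$ and $\bar u_{yy}$ are bounded. Let
$$\mathcal H=L^2\big((1+s)^{2N}a^{-1}ds\big),\qquad\mathcal D=\{W\in\mathcal H:\ aW_{ss}\in\mathcal H,\ W(0)=0\}.$$
Write $H^k_\circ$ for the $H^k$ functions of $t$ whose derivatives of order less than $k$ vanish at the left endpoint. Put $\mathcal X=H_\circ^{k+1}(\mathcal H)\cap H_\circ^k(\mathcal D)$.

**Lemma 8.** For all $k,N\ge0$, the operator $\mathcal P:\mathcal X\to H_\circ^k(\mathcal H)$ is an isomorphism.

*Proof.* For intervals $I\subset[0,1]$, Cauchy–Schwarz gives $\int_I|W_{ss}|\le C|I|^{1/4}\|aW_{ss}\|_{\mathcal H}$. This controls $W_s$, and hence $W/s$, on $[0,1]$. Together with ordinary interpolation on $s\ge1$, it yields, for every $\eta>0$,
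$$\|(W_s,\,W/a^2)\|_{\mathcal H\cap L^\infty}\le\eta\|aW_{ss}\|_{\mathcal H}+C_\eta\|W\|_{\mathcal H}. \tag{20}$$

Conjugation by $(1+s)^N$ only adds terms controlled by (20), so we may work with $N=0$. Then $A=-a\partial_s^2$, with domain $\mathcal D$, is the nonnegative self-adjoint operator on $\mathcal H$ associated with the form $\int W_s^2\,ds$ on $H_0^1$. Our operator is $\partial_t+\alpha A+\Lambda$, where $\|\Lambda W\|_{\mathcal H}$ is bounded by the right side of (20).

Let $W(0)=0$ and $W_t+\alpha AW+\Lambda W=f$. Pair this with $\alpha^{-1}W_t$ and use $\int_0^\tau\langle AW,W_t\rangle\ge0$. Bounding $AW$ by the equation and taking $\eta$ small, we get
$$\int_0^\tau\big(\|W_t\|_{\mathcal H}^2+\|AW\|_{\mathcal H}^2\big)\le C\int_0^\tau\big(\|f\|_{\mathcal H}^2+\|W\|_{\mathcal H}^2\big).$$
Since $\|W(\tau)\|_{\mathcal H}^2\le\tau\int_0^\tau\|W_t\|_{\mathcal H}^2$, Gronwall's lemma removes the last term. Differentiating in $t$ gives $\|W\|_{\mathcal X}\le C\|f\|_{H^k(\mathcal H)}$ by induction.

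This estimate is uniform along the segment joining our operator to $\partial_t+A$, which is an isomorphism by the spectral theorem. The method of continuity finishes the proof. ∎

**Smoothness.** Put $m=W/\bar u^2$. Both equations solved below have the form
$$\bar uW_{ss}=\Phi(x,y,m,m_t),$$
where $\Phi$ is smooth, its derivatives are bounded uniformly in $(x,y)$, and $\Phi(\cdot,\cdot,0,0)\in\mathcal S$. We claim that a solution $W\in\mathcal X$, with $k$ and $N$ large, has $m\in\mathcal S$.

Near the wall, $(t,z)=(t,\sqrt s)$ are smooth coordinates, and $z/\bar u$ is smooth. By (20), $n=W_s$ and its $t$-derivatives are continuous up to $z=0$. Also
$$m=(z/\bar u)^2\int_0^1n(t,\sqrt\mu\,z)\,d\mu,\qquad n_z=2(z/\bar u)\,\Phi.$$
Each use of these two formulas gains one $z$-derivative at the cost of one $t$-derivative.

For $s\ge1$, the functions $W$, $W_s$ and their $t$-derivatives decay rapidly. Differentiating the equation gives the same for the higher $s$-derivatives. This proves the claim.

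### 5.3 The Prandtl correctors

Subtracting a function of compact support in $y$, we may assume that the wall value in (3) is zero. Write the unknown as $\psi_y$ with $\psi(x,0)=0$, and set $W=\bar u\psi_y-\bar u_y\psi$. Then $W_y=\bar u\psi_{yy}-\bar u_{yy}\psi$, and direct calculation gives
$$\mathcal PW=\bar u\psi_{xy}+\bar u_x\psi_y+\bar v\psi_{yy}-\psi_{yyy}-\bar u_y\psi_x-\frac{\psi}{\bar u}\big(\bar u\bar u_{xy}+\bar v\bar u_{yy}-\bar u_{yyy}\big).$$
The last parenthesis vanishes by the $y$-derivative of (P). So (3) becomes $\mathcal PW=f$ with $f\in\mathcal S$.

Extend $\bar u$ as a layer slightly to the left of $x=0$, and extend $f$ so that it vanishes near the new endpoint. By §5.2 there is a solution with $m\in\mathcal S$. Then $\psi=\bar u\int_0^ym$ satisfies $\psi=\psi_y=0$ on the wall and $\psi_y\in\mathcal S$, as required.

Solving successively for $U_e^1$, $u_b^1$, $U_e^2$, $u_b^2$ proves part 2.

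### 5.4 The Prandtl solution

Differentiating Prandtl's equation in $x$ determines the Taylor coefficients $u_j=\partial_x^j\bar u(0,\cdot)$ by
$$u_0=U_P,\qquad u_{j+1}=\partial_y\Big(U_P\int_0^y\frac{\gamma_j}{U_P^2}\Big).$$
Here $\gamma_0=U_P''+(u_e\partial_Xu_e)(0,0)$, and $\gamma_j$ is computed from $u_0,\dots,u_j$. The compatibility conditions say that $\gamma_j=O(y^2)$. So each $u_j$ is smooth and vanishes at $y=0$. The recursion also shows that $u_j$ tends rapidly to $c_j=\partial_X^ju_e(0,0)$.

Consequently
$$\tilde u=\sum_{j\le k}\frac{x^j}{j!}u_j+(1-\chi(y))\Big(u_e(x,0)-\sum_{j\le k}\frac{x^j}{j!}c_j\Big)$$
is a layer on a short interval. Its Prandtl residual $r$ lies in $\mathcal S$ and is $O(x^k)$.

Use the variables $(t,s)$ and the operator $\mathcal P$ of $\tilde u$. In von Mises form, Prandtl's equation is
$$(\bar u^2)_t-\bar u(\bar u^2)_{ss}=2(u_e\partial_Xu_e)(t,0).$$
For $\bar u^2=\tilde u^2+W$ and $m=W/\tilde u^2$, it reads
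$$\mathcal N(W):=W_t-\sqrt{1+m}\;\tilde uW_{ss}-2\big(\sqrt{1+m}-1\big)\tilde u_{yy}=-2r.$$

By (20), $W\mapsto m$ is bounded from $\mathcal X$ to the Banach algebra $H^k(L^\infty)$, whose elements multiply $H^k(\mathcal H)$. So $\mathcal N:\mathcal X\to H_\circ^k(\mathcal H)$ is smooth near $0$, with $\mathcal N(0)=0$ and $\mathcal N'(0)=\mathcal P$.

Since $r=O(t^k)$, we have $\chi(t/\tau)r\to0$ in $H_\circ^k(\mathcal H)$ as $\tau\to0$. By Lemma 8 and the inverse function theorem, for small $\tau$ the equation $\mathcal N(W)=-2\chi(t/\tau)r$ has a solution with $|m|\le\frac12$. By §5.2, $m\in\mathcal S$.

Define $\bar u=\tilde u\sqrt{1+m}$ at the height $\int_0^y(1+m)^{-1/2}$. This is a layer satisfying (P) on $[0,\tau]$ with initial value $U_P$. ∎

This completes the proof of both theorems of [GZ].

## 6. Proof of Theorem 3

It suffices to prove (18), since conditions (a) and (b) were used only there.

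Repeat the proof of Lemma 5 with any smooth weight $\omega\ge c>0$ that is bounded together with its derivatives. Then $Q$ becomes
$$Q_\omega=-\tfrac12u(U\cdot\nabla\omega)|g|^2-u(g\cdot\nabla\omega)(U\cdot g),$$
and the term $-2\varepsilon G_X\,g\cdot\nabla u$ becomes
$$2\varepsilon(g\cdot\nabla\omega)(g\cdot\nabla u)-\varepsilon u\Delta\omega\,|g|^2+\big(GB+\tfrac12G^2T(u)\big):\nabla^2\omega.$$
By (6) and Hardy's inequality, $\|B\|+\|G\,T(u)\|\le C(K)J^{1/2}$. Hence
$$\int\big(\varepsilon\omega u|\nabla g|^2+Q_\omega+\omega M\big)\le\big(C\|F\|+C(K)\|G\nabla^2\omega\|\big)J^{1/2}+C\delta J. \tag{21}$$
The proof of Lemma 6 also works, with constant $16K^2$, for any weight that varies by a factor of at most $2$ on $0\le Y\le2\delta$.

### Short intervals, arbitrary $v_e$

Let $\kappa(Y)=(v_e/u_e)(0,Y)$ and $\omega=\exp(-\lambda X-\lambda\int_0^Y\kappa)$. Since $U=u\,(1,\kappa)+O(Lu+\delta)$, for small $L$ we have
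$$Q_\omega\ge\tfrac\lambda4\omega u^2|g|^2-C\delta|g|^2.$$
Recall that $|M|\le C(K)|g|^2$. In the weighted Lemma 6 choose $\xi$ small, and then choose $\lambda$ large. For small $\delta$, the left side of (21) is then at least $cJ$, with $c$ and $\lambda$ independent of $L$. Since $\|G\|\le L\|g\|$, (18) follows for small $L$.

### Shear flows without concavity

*Step 1: an estimate with a compact error.* Let $\omega=2L-X+\sigma$, where $\sigma=e^{\lambda(2L-X)-Y}$ and $\lambda\ge2$. Then
$$Q_\omega\ge\tfrac14(1+\lambda\sigma)u^2|g|^2-C\delta|g|^2.$$
The equality in (17) gives $|M|\le C(e^{-Y}+\delta)|g|^2$, and $\omega e^{-Y}\le2\sigma$. So for large $\lambda$, Lemma 6 with the weight $\sigma$ absorbs $\omega M$ in (21). This gives
$$J\le C\big(\|F\|^2+\|e^{-Y}G\|^2\big). \tag{22}$$

Suppose (18) fails. Then along a sequence $\delta\to0$ there are solutions with $J=1$, $F\to0$, and $G\rightharpoonup G_*$ in $H_0^1$. By (22) and Rellich's theorem, $G_*\ne0$. By (19), $\phi\rightharpoonup u_eG_*$ in $H_0^1$, and $T(\phi)$ is bounded in $L^2$.

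*Step 2: the limit equation.* Let $f\in C_c^\infty(0,\infty)$, and let $q(X)$ be smooth with $q(L)=0$ and $\int_0^Lq=0$. Put
$$\theta=f(Y)\int_0^Xq,\qquad b=e^{-u_e(Y)X/\varepsilon},\qquad\theta_1=\varepsilon\,q(0)\,\frac f{u_e}\,(b-1)\,\chi(4X/L).$$
Then $\theta+\theta_1\in H_0^2$, so we may test (10) with it.

Up to $O(\delta)$ in $L^2$, the only nonzero entry of $\nabla^2\theta_1$ is the $XX$ entry $q(0)fu_eb/\varepsilon$. On the support of $f$, the corresponding entry of $T(\phi)$ is $\varepsilon\phi_{XX}-u_e\phi_X+O(\delta)|\nabla\phi|$. Now
$$\int_0^L(\varepsilon\phi_{XX}-u_e\phi_X)\,b\,dX=\varepsilon\,[\phi_Xb]_0^L=0,$$
and Hardy's inequality in $X$, with (19), gives
$$\frac\delta\varepsilon\int|\nabla\phi|\,|f|\,b\le\frac\delta\varepsilon\,\|\nabla\phi/X\|\,\|Xfb\|\le C\delta.$$
So $\theta_1$ contributes nothing in the limit. Passing to the limit in $\int T(\phi):\nabla^2\theta$ and integrating by parts, we obtain
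$$\int_\Omega u_e^2\big(-G_*\,q''f+\partial_YG_*\;q\,f'\big)=0. \tag{23}$$

*Step 3: uniqueness.* We use the trigonometric system of Ionkin's nonlocal boundary problem. Let $k=2\pi n/L$ with $n\ge1$.

First take $q=\sin kX$. By (23), $h=\int_0^LG_*q\,dX\in H_0^1(0,\infty)$ solves $(u_e^2h')'=k^2u_e^2h$, so $h=0$. Hence $G_*$ is even about $X=L/2$.

Next take $q=(L-X)\cos kX$, for which $-q''=k^2q-2k\sin kX$. The same argument gives $\int_0^LG_*q\,dX=0$. By evenness, $\int_0^LG_*\cos kX\,dX=0$.

Thus $G_*$ is independent of $X$. It vanishes at $X=0$, so $G_*=0$, a contradiction. ∎
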